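\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OG}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Skew Multiplicity-free Modules of Nonconnected Groups}
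\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module $V$ of a complex reductive group is skew multiplicity-free (SMF) if $\Lambda V$ is multiplicity-free. Howe and Pecher classified the saturated SMF modules of connected groups. We remove the connectedness assumption. We also show that a primitive SMF group in dimension at least $29$, finite or not, either has an irreducible identity component or is, up to scalars, an alternating or symmetric group on its standard module. The bound $29$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Skew multiplicity-free (SMF) modules go back to Howe's Schur lectures \cite{Ho}, where they organize the invariant theory of exterior algebras. Many examples come from abelian nilradicals of parabolic subalgebras \cite{Ko}; see \cite{CNP} for a recent treatment.

For symmetric algebras, multiplicity-freeness depends only on the identity component of the group. For exterior algebras the component group matters. Pecher \cite{Pe} observed that $\GL_3\times\OG_{2m}$ is SMF on $\CC^3\otimes\CC^{2m}$ although its identity component is not. There are even finite SMF groups in every dimension, for instance the symmetric groups on their standard modules.

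Howe \cite{Ho} classified the irreducible SMF modules of simple groups. Pecher \cite{Pe} extended this to all \emph{saturated} modules of \emph{connected} reductive groups. He gave examples involving full orthogonal groups, and left open the classification for nonconnected groups and for finite groups. These two problems are the subject of this article.

Section~\ref{sec:prelim} recalls the lists of Howe and Pecher, on which we build. Section~\ref{sec:norm} collects tools for passing from a group to its normalizer. One of them says that an SMF group in dimension greater than $12$ cannot permute a tensor decomposition with three or more factors.

In Sections~\ref{sec:irred} and~\ref{sec:red} we determine the saturated SMF modules of arbitrary reductive groups (Theorems~\ref{thm:irr} and~\ref{thm:red}). Beyond Pecher's lists and examples there are two irreducible modules, five isolated reducible ones, and a series in which the number of irreducible summands is unbounded. For connected groups that number is at most two in the indecomposable case.

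Section~\ref{sec:nonsat} treats groups that need not be saturated, including finite ones. Theorem~\ref{thm:prim} lists, up to scalars, all primitive SMF groups in dimension at least $29$, and an example shows that it fails in dimension $28$. This part depends on the classification of finite simple groups. The proofs that the three lists are exhaustive are given in the appendices.

We do not obtain a list of all SMF groups. The finitely many primitive groups of dimension at most $28$ with reducible identity component are not enumerated. In the unbounded series, and for decomposable identity components, the admissible component groups are described by a criterion and not by a list.

\section{Preliminaries}\label{sec:prelim}

All groups are reductive subgroups of some $\GL(V)$ over $\CC$, possibly nonconnected or finite. Conjugate groups are identified. We abbreviate ``multiplicity-free'' to MF. A module that is MF for a subgroup is MF for the whole group. As in \cite{Pe}, the name of a simple group also denotes its natural module, and $\Delta_n$, $\Delta_n^\pm$ are the spin and half-spin modules. Small irreducible modules are sometimes named by their dimension. We write $S_\lambda$ for Schur functors and $[\lambda]$ for Specht modules.

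\begin{definition}
Let $H=G^\circ$. The pair $(G,V)$ is \emph{saturated} if $V=V_1\oplus\dots\oplus V_l$, where each $V_i$ is irreducible under $H$ and $H$ contains the torus $(\CC^*)^l$ of scalars on the $V_i$. We call the $V_i$ \emph{blocks}. Two blocks are \emph{linked} if a simple factor of $H$ acts nontrivially on both. The module is \emph{indecomposable} if the resulting graph is connected.
\end{definition}

A saturated $H$ is determined by its semisimple part, and we name only the latter. Let $N=N(V)$ be the normalizer of $H$ in $\GL(V)$. Then $N/H$ is the finite group of pairs $(\sigma,\pi)$, where $\sigma$ is a diagram automorphism, $\pi\in\Sym_l$, and $\sigma$ sends the highest weight of $V_i$ to that of $V_{\pi(i)}$. The groups with identity component $H$ are those between $H$ and $N$. So one of them is SMF if and only if $N$ is. In that case we call $V$ \emph{virtually SMF}.

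An \emph{arm} is one of the modules
\[ \SL_2,\qquad S^2\SL_2,\qquad \SL_2\otimes\SL_m\ (m\ge2),\qquad \SL_2\otimes\SO_m\ (m\ge3), \]
with the first factor $\SL_2$ distinguished. We write $X\vee Y$ for the direct sum of $X$ and $Y$ in which the distinguished factors are identified. The symbol $U^{(*)}$ means $U$ or $U^*$.

\begin{theorem}[Howe, Pecher]\label{thm:HP}
A connected, saturated, indecomposable group is SMF if and only if it is one of the following, where $n\ge3$ in $\SO_n$.
\begin{itemize}
\item[(I1)] $\SL_n$ $(n\ge1)$, $\SO_n$, $\Sp_{2n}$, $S^2\SL_n$, $\Lambda^2\SL_n$, $S^k\SL_2$ $(3\le k\le6)$, $S^3\SL_3$, $\Lambda^3\SL_6$, $\Lambda^3_0\Sp_6$, $\Delta_7$, $\Delta_9$, $\Delta_{10}^+$, $\Delta_{12}^+$, $G_2$, $E_6$, $E_7$.
\item[(I2)] $\SL_n\otimes\SL_m$, $\SL_n\otimes\Sp_4$, $\SL_2\otimes\SO_n$, and $\SL_3\otimes\SO_n$ with $n$ odd in the last case.
\item[(R1)] $\SL_n\times\SL_m$ on $\CC^{n(*)}\oplus(\CC^n\otimes\CC^m)$, with $n\ge2$, $m\ge1$.
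\item[(R2)] $\SL_2$ on $\CC^2\oplus S^k\CC^2$ $(k=3,4)$, and $\SL_3$ on $\CC^{3(*)}\oplus S^2\CC^3$.
\item[(R3)] $\SO_n$ on $\CC^n\oplus\CC^n$, with $n$ odd.
\item[(R4)] $X\vee Y$, where neither arm is of the form $\SL_2\otimes\SO_{2m}$.
\end{itemize}
\end{theorem}

\begin{proof}
See \cite[Theorem 4.7.1]{Ho} and \cite[Theorems 4.1 and 5.7]{Pe}.
\end{proof}

We use two skew dualities (\cite{Ho}, \cite[Sections 3 and 4]{Pe}):
\begin{align}
\Lambda^k(A\otimes B)&=\bigoplus_{|\lambda|=k}S_\lambda A\otimes S_{\lambda^t}B,\label{eq:gl}\\
\Lambda^k(\CC^2\otimes\CC^n)&=\bigoplus_{c\ge d\ge0}S^{c-d}\CC^2\otimes U_{c,d}.\label{eq:o}
\end{align}
In \eqref{eq:o} the sum is restricted to $c+d\le\min(k,2n-k)$ and $c+d\equiv k \pmod 2$. Here $U_{c,d}$ is the irreducible $\OG_n$ module whose diagram has columns of lengths $c,d$. These modules are pairwise nonisomorphic, but $U_{c,d}\simeq U_{n-c,d}$ under $\SO_n$.

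We also need two branching facts. For $\OG_n$ with $n\ge3$, and for $\Sp_4$ with $n=4$,
\begin{equation}\label{eq:21}
S_{(2,1)}\CC^n=\CC^n\oplus Z,\qquad 0\ne Z\subseteq\CC^n\otimes\mathfrak g,
\end{equation}
where $\mathfrak g$ is the Lie algebra. For $\OG_n$ with $n\ge3$,
\begin{equation}\label{eq:42}
S_{(4,2)}\CC^n\ \text{ contains the traceless symmetric square twice.}
\end{equation}
For $n\ge4$ this is Littlewood's rule, and for $n=3$ the decomposition is $27=9+7+5+5+1$.

\section{Normalizing actions}\label{sec:norm}

Let $k(\Gamma)$ be the number of conjugacy classes of a finite group $\Gamma$.

\begin{lemma}\label{lem:cl}
Let $K$ be normal in $R$. An $R$ module $M$ is MF if and only if, for every irreducible $K$ module $X$, the projective representation of the stabilizer of $X$ on $\Hom_K(X,M)$ is MF. If $M$ is MF and this representation factors through a finite group $\Gamma$, then
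\[ \dim\Hom_K(X,M)\le\sqrt{k(\Gamma)\,|\Gamma|}\le|\Gamma|. \]
\end{lemma}

\begin{proof}
The first statement is the Clifford correspondence \cite{Cl}. For a fixed cocycle, $\Gamma$ has at most $k(\Gamma)$ irreducible projective representations, and the squares of their degrees sum to $|\Gamma|$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

In particular, a multiplicity space of dimension two is MF exactly when the stabilizer does not act on it by scalars.

For a saturated module and a multidegree $r=(r_1,\dots,r_l)$ put $\Lambda^rV=\bigotimes_i\Lambda^{r_i}V_i$. Let $G_r$ be the stabilizer of $r$ under the permutation action of $G$ on the blocks.

\begin{lemma}\label{lem:deg}
Let $(G,V)$ be saturated.
\begin{itemize}
\item[(a)] $G$ is SMF if and only if every $\Lambda^rV$ is MF for $G_r$.
\item[(b)] Let $V$ be virtually SMF, $W$ a sum of blocks, and $r$ a multidegree for $W$ with positive entries. Then $\Lambda^rW$ is MF for $N(W)_r$. In particular every block is virtually SMF.
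\item[(c)] $V$ is virtually SMF if and only if its indecomposable components are.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Lemma~\ref{lem:cl} with $K=(\CC^*)^l$. For (b), extend $r$ by zeros. Then $N(V)_r$ preserves $W$ and acts on it through $N(W)_r$. For (c), note first that $N(V)$ contains the product of the normalizers of the components. Conversely, apply Lemma~\ref{lem:cl} to the torus of scalars on the components. For a component $U$ and $k>0$, the weight space $\Lambda^kU$ is MF for the stabilizer of $U$, which acts through $N(U)$.
\end{proof}

The next lemma produces multiplicities in a way that respects outer automorphisms. Part (b) is essentially \cite[Lemma B.2]{Pe}. For connected groups, compare (d) with \cite{St}.

\begin{lemma}\label{lem:obs}
Let $X,X',Y,X_i$ be $R$ modules. Let $\kk,\kk'$ be nonzero semisimple $R$-stable ideals of the Lie algebra of $R$.
\begin{itemize}
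\item[(a)] If $E$ is a submodule of $\End Y$ and $\Hom_R(X\otimes E,X')\ne0$, then $(X\oplus X')\otimes Y$ is not MF.
\item[(b)] If $X$ is reducible, then neither $X\otimes X$ nor $X\otimes X^*$ is MF.
\item[(c)] Let $R$ act on $A\otimes B$ through $\GL(A)\otimes\GL(B)$. Suppose that $\kk$ embeds in $\End A$, that $\kk'$ embeds in $\End B$, and that $\End Y$ contains $\kk\otimes\kk'$. Then $\Lambda^2(A\otimes B)\otimes Y$ is not MF.
\item[(d)] If $\kk$ acts faithfully on each of $X_1,X_2,X_3$, then $X_1\otimes X_2\otimes X_3$ is not MF.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\Hom_R(X\otimes Y,X'\otimes Y)=\Hom_R(X\otimes\End Y,X')\ne0$.

(b) If $X=X_1\oplus X_2$, the first product contains $X_1\otimes X_2$ twice and the second contains two invariants.

(c) For nonscalar $x\in\End A$, the operator $x\otimes1-1\otimes x$ maps $S^2A$ to $\Lambda^2A$ and $\Lambda^2A$ to $S^2A$, and both maps are nonzero. The same holds for $B$. This gives a nonzero $R$ map
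\[ (S^2A\otimes\Lambda^2B)\otimes\kk\otimes\kk'\longrightarrow\Lambda^2A\otimes S^2B, \]
and (a) applies.

(d) Let $(x_a)$, $(x^a)$ be dual bases for the Killing form of $\kk$. The operators $\sum x_a\otimes x^a\otimes1$ and $\sum x_b\otimes1\otimes x^b$ commute with $R$. Their commutator $\sum[x_a,x_b]\otimes x^a\otimes x^b$ is nonzero, because $\kk^{\otimes3}$ embeds in $\bigotimes\End X_i$. So the commutant of $R$ is not commutative.
\end{proof}

We say that $G$ \emph{permutes} a decomposition $V=A_1\otimes\dots\otimes A_s$ if it permutes the subalgebras $\End A_i$ by conjugation.

\begin{prop}\label{prop:tensor}
Let an SMF group $G$ permute $V=A_1\otimes\dots\otimes A_s$, where all $\dim A_i\ge2$.
\begin{itemize}
\item[(a)] Let $s=2$, and let $F\subseteq\GL(A_1)$ be the preimage of the projective group induced on $A_1$ by its stabilizer. Let $\lambda_1\le\dim A_2$, and assume $\lambda\ne\lambda^t$ if $G$ exchanges the factors. Then $S_\lambda A_1$ is MF for $F$.
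\item[(b)] If $s\ge3$, then $s=3$ and the dimensions are $2,2,2$ or $2,2,3$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $G_0$ be the stabilizer and $W_\lambda=S_\lambda A_1\otimes S_{\lambda^t}A_2$. If $G\ne G_0$, then $W_\lambda\oplus W_{\lambda^t}$ is induced from $W_\lambda$. So in both cases $W_\lambda$ is MF for $G_0$, and hence for $F\otimes\GL(A_2)$.

(b) We may enlarge $G$ by $K=\bigotimes\GL(A_i)$. By Schur--Weyl duality, the multiplicity space of $\bigotimes S_{\lambda^i}A_i$ in $\Lambda^6V$ is
\[ M=\bigl([\lambda^1]\otimes\dots\otimes[\lambda^s]\otimes\sgn\bigr)^{\Sym_6}. \]
Its stabilizer acts by permuting equal factors.

For $s\ge4$ take the partitions $(4,2),(4,2),(4,2),(3,3),(6),\dots,(6)$. Only the following classes contribute to $\dim M$.
\[ \begin{array}{c|rrrrrr}
\text{class}&1&(2)&(2^2)&(2^3)&(4)&(4,2)\\ \hline
\text{size}&1&15&45&15&90&90\\
{[4,2]}&9&3&1&3&-1&1\\
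{[3,3]}\otimes\sgn&5&-1&1&3&1&-1
\end{array} \]
Thus $\dim M=4320/720=6$. The stabilizer acts through a subgroup of $\Sym_3$, so Lemma~\ref{lem:cl} allows at most $4$. Hence $s=3$.

If two factors have dimension at least $3$, take $(3,2,1),(3,2,1),(4,2)$. Only the identity and the $5$-cycles contribute, and $\dim M=(16^2\cdot9-144)/720=3$. Here at most $2$ is allowed. So the dimensions are $2,2,c$. For $c\ge4$ we would have $G\subseteq\OG_4\otimes\GL_c$, contradicting (a) and \eqref{eq:42}.
\end{proof}

\section{Classification of irreducible SMF modules}\label{sec:irred}

\begin{theorem}\label{thm:irr}
Let $G$ contain the scalars and let $H=G^\circ$ be irreducible. Then $G$ is SMF if and only if either $H$ is in {\rm(I1)} or {\rm(I2)}, or $G=N$ and $H$ is one of
\[ \SL_3\otimes\SO_{2m}\ (m\ge2),\qquad \SO_3\otimes\SO_3,\qquad \ad\SL_3. \]
In these three cases $|N/H|=2$.
\end{theorem}

Appendix~\ref{app:A} shows that no other irreducible module is virtually SMF. The three displayed connected groups are not SMF, by Theorem~\ref{thm:HP}. The normalizer of the first is SMF by \cite[Lemma 4.2]{Pe}. It remains to treat the other two. By duality it suffices to consider $\Lambda^kV$ with $k\le4$.

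\begin{lemma}
The modules $\SO_3\otimes\SO_3$ and $\ad\SL_3$ are virtually SMF.
\end{lemma}

\begin{proof}
For $\SO_3\otimes\SO_3$, formula \eqref{eq:gl} gives
\begin{align*}
\Lambda^2&=(5+1,\,3)+(3,\,5+1),\\
\Lambda^3&=(7+3,\,1)+(5+3,\,5+3)+(1,\,7+3),\\
\Lambda^4&=(7+5+3,\,3)+(5+1,\,5+1)+(3,\,7+5+3).
\end{align*}
The only repetition is $(3,3)$ in degree $4$. The flip of the tensor factors exchanges the two copies.

For the adjoint module of $\SL_3$,
\[ \Lambda^2=8+10+10^*,\quad \Lambda^3=1+8+10+10^*+27,\quad \Lambda^4=2\cdot(8+27). \]
The automorphism $x\mapsto-x^t$ has determinant $-1$, so it exchanges the two eigenspaces of the Hodge star on $\Lambda^4$. It fixes the isomorphism classes $8$ and $27$. Hence each eigenspace is $8+27$, and the automorphism is nonscalar on both multiplicity spaces.
\end{proof}

\section{Reducible SMF modules}\label{sec:red}

By Lemma~\ref{lem:deg}(c) we may restrict to indecomposable modules.

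\begin{theorem}\label{thm:red}
Let $(G,V)$ be saturated and indecomposable with at least two blocks, and let $H=G^\circ$. Then $G$ is SMF if and only if $H$ is in {\rm(R1)--(R4)}, or one of the following holds.
\begin{itemize}
\item[(N1)] $H$ is $\SO_{2m}$ on $\CC^{2m}\oplus\CC^{2m}$ with $m\ge2$, and $G\supseteq\OG_{2m}$.
\item[(N2)] $V=X\vee Y$ with at least one arm $\SL_2\otimes\SO_{2m}$, and $G$ contains the group $\OG_{2m}$ of each such arm.
\item[(N3)] $H$ is $\SL_3$ on $(\CC^3)^{\oplus l}$ with $l=3,4,5$, and $G=N$.
\item[(N4)] $H$ is $\SL_2\times\SL_3\times\SL_2$ on $(\CC^2\otimes\CC^3)\oplus(\CC^3\otimes\CC^2)$, and $G=N$.
\item[(N5)] $H$ is $\SL(A)\times\SL(B)$ on $A\oplus(A\otimes B)\oplus B$ with $\dim A=\dim B=2$, and $G=N$.
\item[(N6)] $V=(\CC^2)^{\oplus a}\vee Y$, where either $Y=0$ and $a\ge3$, or $Y$ is an arm other than $\CC^2$ and $a\ge2$. Moreover, the spaces \eqref{eq:star} below are MF for $G_r$. This condition always holds for $G=N$.
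\end{itemize}
\end{theorem}

\begin{proof}
Appendix~\ref{app:B} shows that no other $H$ occurs. The following lemmas treat the listed cases.
\end{proof}

In contrast to the connected case, single blocks may not be replaced by their duals in (N3) and (N4).

\begin{lemma}
In {\rm(N1)} and {\rm(N2)}, the stated condition on $G$ is necessary and sufficient.
\end{lemma}

\begin{proof}
Sufficiency is \cite[Theorem 5.7(b)]{Pe}. In (N1), the module $\Lambda^{m-1}\CC^{2m}$ occurs twice under $H$ in degree $(m,1)$. The stabilizer of this degree in $N$ is $H\cdot\OG_{2m}$, so $G$ must contain it. In (N2) with one even orthogonal arm, $|N/H|=2$ and $H$ is not SMF.

Suppose that there are two such arms, with parameters $m,m'$. By \eqref{eq:o}, both $\Lambda^{2m\pm1}(\CC^2\otimes\CC^{2m})$ contain $(S^1\CC^2\oplus S^3\CC^2)\otimes U_{m-1,m-2}$ under $\SL_2\times\SO_{2m}$. Since $(S^1\CC^2\oplus S^3\CC^2)^{\otimes2}$ contains $S^2\CC^2$ four times, $H$ has a multiplicity at least $4$ in degree $r=(2m-1,2m'+1)$. The group $N_r/H$ has order $4$ and is generated by the two reflections. By Lemma~\ref{lem:cl}, $G_r=N_r$.
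\end{proof}

\begin{lemma}
In {\rm(N3)}, {\rm(N4)} and {\rm(N5)}, the group $G$ is SMF if and only if $G=N$.
\end{lemma}

\begin{proof}
In (N3) we have $N/H=\Sym_l$. If $r$ has $p$ entries $1$ and $q$ entries $2$, then up to characters
\[ \Lambda^rV=\bigoplus_{|\lambda|=p,\ |\mu|=q}[\lambda]\otimes[\mu]\otimes S_\lambda\CC^3\otimes S_\mu\CC^{3*}. \]
As $\min(p,q)\le2$, one of $\lambda,\mu$ is a row or a column. By Pieri's rule $N$ is SMF. In degree $(1,1,2)$, $(1,1,2,0)$ or $(1,1,2,0,3)$, the module $\CC^3$ occurs twice and the stabilizer in $\Sym_l$ is generated by one transposition. So if $G$ is SMF, then $G/H$ contains every transposition.

In (N4) and (N5), $|N/H|=2$ and $H$ is not SMF. It remains to show that $N$ is.

In $\Lambda^k(\CC^2\otimes\CC^3)$ the summands \eqref{eq:gl} have distinct $\SL_2$ types. Their $\SL_3$ types are among $1,3,3^*,6,6^*$, apart from one $8$ for $k=3$. By Pieri's rule, the only multiplicity in (N4) comes from $8\otimes8$ in degree $(3,3)$. There $8$ occurs once in the symmetric and once in the exterior square, so the exchange of the blocks separates the two copies.

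In (N5), the Clebsch--Gordan rule shows that the only multiplicity is in degree $(1,2,1)$. There $A\otimes B$ occurs once in $A\otimes S^2A\otimes B$ and once in $A\otimes S^2B\otimes B$. The group $N$ exchanges these summands.
\end{proof}

\begin{lemma}
In {\rm(N6)}, the stated condition on $G$ is necessary and sufficient, and $N$ satisfies it.
\end{lemma}

\begin{proof}
Let $r$ have degree $k$ on $Y$ and degree $1$ on exactly $p$ of the blocks $\CC^2$. Write $\Lambda^kY=\bigoplus_jS^j\CC^2\otimes M_j$. By Schur--Weyl duality, the multiplicity space of $S^t\CC^2$ in $\Lambda^rV$ is
\begin{equation}\label{eq:star}
\bigoplus_{i,j}\ [p-i,i]\otimes M_j,\qquad\text{summed over } S^t\CC^2\subseteq S^{p-2i}\CC^2\otimes S^j\CC^2 .
\end{equation}
The criterion follows from Lemmas~\ref{lem:cl} and~\ref{lem:deg}. The group $N_r$ contains $\Sym_p\times L$, where $L$ is $1$, $\SL_m$ or $\OG_m$ according to $Y$. By \eqref{eq:gl} and \eqref{eq:o}, $\bigoplus_jM_j$ is MF for $L$. The Specht modules $[p-i,i]$ are distinct, so \eqref{eq:star} is MF for $N_r$.
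\end{proof}

\section{Non-saturated modules}\label{sec:nonsat}

A group is \emph{primitive} if it permutes no direct sum decomposition of $V$ with more than one summand. Adjoining the scalars preserves both primitivity and the SMF property.

\begin{theorem}\label{thm:prim}
Let $G\subseteq\GL(V)$ be primitive and contain the scalars, and let $d=\dim V\ge29$. Then $G$ is SMF if and only if one of the following holds.
\begin{itemize}
\item[(a)] $G^\circ$ is in {\rm(I1)} or {\rm(I2)}, or $G=\GL_3\otimes\OG_{2m}$.
\item[(b)] $G=\CC^*\cdot\Alt_{d+1}$ or $G=\CC^*\cdot\Sym_{d+1}$, and $V$ is the standard module.
\end{itemize}
\end{theorem}

\begin{proof}
The groups in (a) are SMF by Theorem~\ref{thm:irr}. In (b), $\Lambda^kV=[d+1-k,1^k]$. Under $\Alt_{d+1}$ this module is irreducible, except for $2k=d$, where it has two nonisomorphic summands. The converse is proved in Appendix~\ref{app:C}.
\end{proof}

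\begin{example}\label{ex:28}
The theorem fails for $d=28$. Let $I\subset\SL_2$ be the binary icosahedral group. Its irreducible modules are $S^0\CC^2,\dots,S^5\CC^2$, denoted $1,\dots,6$, and three further modules $2',3',4'$. Its McKay graph $\tilde E_8$ gives the following decompositions of $S^6\CC^2,\dots,S^{15}\CC^2$:
\begin{gather*}
3'+4',\quad 2'+6,\quad 4'+5,\quad 4+6,\quad 3+3'+5,\quad 2+4+6,\\
1+3+4'+5,\quad 2+2'+4+6,\quad 3+3'+4'+5,\quad 4+6+6.
\end{gather*}
By \eqref{eq:gl}, $I\otimes\GL_b$ is SMF exactly for $b\le14$. It is primitive because $I$ is, and its identity component is reducible and nonabelian.
\end{example}

\begin{corollary}
A finite primitive group $G\subset\GL_d$ with $d\ge29$ is SMF if and only if both of the following hold.
\begin{itemize}
\item[(i)] $\Alt_{d+1}\subseteq G\subset\CC^*\times\Sym_{d+1}$, acting on the standard module.
\item[(ii)] The character $\chi_j(z,\sigma)=z^j\sgn\sigma$ is nontrivial on $G$ for all $0<j\le d$ with $j\equiv d\pmod2$.
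\end{itemize}
\end{corollary}

\begin{proof}
If $G$ is SMF, apply Theorem~\ref{thm:prim} to $\CC^*G$ and take commutators to get (i). Assume (i). The only repetitions under $\Alt_{d+1}$ are between the irreducible modules $\Lambda^kV$ and $\Lambda^{d-k}V\simeq\Lambda^kV\otimes\chi_{d-2k}$, for $2k<d$. These are isomorphic under $G$ if and only if $\chi_{d-2k}$ is trivial on $G$.
\end{proof}

Together, our theorems restrict every SMF module.

\begin{corollary}
Let $G$ be any SMF group. Let $V=\bigoplus V_i$ be a decomposition permuted by $G$ with as many summands as possible. Let $V'$ be the sum of those $V_i$ that are irreducible under $G^\circ$.
\begin{itemize}
\item[(a)] After adjoining the scalars on each $V_i$, every indecomposable component of $(G^\circ,V')$ occurs in Theorem~\ref{thm:irr} or~\ref{thm:red}.
\item[(b)] Each remaining $V_i$ has dimension at most $28$, or its stabilizer acts on it, up to scalars, as in Theorem~\ref{thm:prim}{\rm(b)}.
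\end{itemize}
\end{corollary}

\begin{proof}
Adjoin the scalars on each $V_i$. Then $V'$ is a saturated SMF submodule, and (a) follows from Lemma~\ref{lem:deg}(c). By maximality, the stabilizer of $V_i$ is primitive on $V_i$. By Lemma~\ref{lem:cl} it is MF on each weight space $\Lambda^kV_i$. So Theorem~\ref{thm:prim} gives (b).
\end{proof}

The summands of dimension at most $28$ carry only finitely many groups up to scalars. Indeed, for a primitive group in a given dimension there are finitely many possible identity components, and Jordan's theorem bounds the finite primitive projective group induced on the multiplicity space.

\appendix

\section{Exhaustion of irreducible SMF modules}\label{app:A}

Let $V$ be irreducible under $H$ and virtually SMF.

\subsection*{One simple factor}
Let $\lambda$ be the highest weight, in Bourbaki's numbering. The group $\Gamma=N/H$ is the stabilizer of $\lambda$ among the diagram automorphisms. It lifts to a subgroup of $N$ normalizing a Borel subgroup and a maximal torus. If $\Gamma=1$, Theorem~\ref{thm:HP} applies. We claim that otherwise $V$ is $\SO_{2m}$, $\Lambda^3\SL_6$ or $\ad\SL_3$.

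We adapt Howe's argument for Levi subgroups. Choose a regular dominant cocharacter that separates the weights of $V$. For a weight $\mu$, let $t_\mu$ be the wedge product of a basis of all higher weight spaces. Then $t_\mu\wedge\Lambda^jV_\mu$ is the top eigenspace of the cocharacter in its exterior power, so it is a multiplicity space for $H$. By Lemma~\ref{lem:cl}, $\dim V_\mu\le2$ if $|\Gamma|=2$. If $\Gamma=\Sym_3$, then $j=2$ gives $\dim V_\mu\le3$.

The largest weight multiplicity does not decrease when a dominant weight is added to $\lambda$, since Cartan multiplication by a highest weight vector is injective. If $\Gamma=\Sym_3$, then $\lambda$ is a sum of copies of $\omega_2$ and $\omega_1+\omega_3+\omega_4$. Their zero weight multiplicities are $4$ and $14$, so this case does not occur.

Let $\Gamma=\{1,\gamma\}$. The following generators of the monoid of $\gamma$-fixed dominant weights have a weight multiplicity at least $3$.
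\begin{itemize}
\item In type $A_{n-1}$ with $n\ge4$: the weights $\omega_i+\omega_{n-i}$ with $2i<n$. The zero weight has multiplicity $\binom ni-\binom n{i-1}$.
\item In type $D_m$ with $m\ge4$: the highest weights of $\Lambda^i\CC^{2m}$ for $2\le i<m$. The weight $\varepsilon_1+\dots+\varepsilon_{i-2}$ has multiplicity $m-i+2$.
\item In type $E_6$: all of $\omega_2$, $\omega_4$, $\omega_1+\omega_6$, $\omega_3+\omega_5$. They give the adjoint module of a Levi subgroup of type $E_6$, $D_4$, $A_5$, $A_3$ respectively.
\end{itemize}
The weights $2(\omega_1+\omega_2)$ in type $A_2$ and $2\omega_m$ in type $A_{2m-1}$, $m\ge3$, are excluded as well. Their zero weight multiplicities are $3$ and $\dim[2^m]\ge5$. In type $D_m$, $m\ge4$, the zero weight of $2\omega_1$ has multiplicity $m-1$. Besides the claimed modules, two series remain.

The first consists of the harmonic polynomials of degree $k\ge2$ for $\SO_6$. Use coordinates with quadratic form $\sum x_iy_i$, so that $\gamma$ exchanges $x_3$ and $y_3$. For $\mu=(k-2)\varepsilon_1$, the space $V_\mu$ has dimension $2$ and is spanned by the classes of $x_1^{k-2}x_iy_i$. So $\gamma$ is trivial on $V_\mu$. If $\gamma$ preserves $t_\mu\wedge V_\mu$, it preserves $\CC t_\mu$ and hence acts on $t_\mu\wedge V_\mu$ by a scalar. Either way, Lemma~\ref{lem:cl} is violated.

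The second series is $\Lambda^m\CC^{2m}$ with $m\ge4$. Put
\[ W=e_1\wedge\dots\wedge e_{m-3}\wedge\Lambda^3\langle e_{m-2},\dots,e_{m+4}\rangle\simeq\Lambda^3\CC^7 . \]
Highest weight vectors for $\GL_7$ in $\Lambda^kW$ are highest weight vectors for $\GL_{2m}$. Since $\Lambda^3\SL_7$ is not SMF, there are two independent ones of the same weight $\nu$, for some $k$. Thus $\gamma$ must fix $\nu$, which means $\nu_i+\nu_{2m+1-i}=k$ for all $i$. As $\nu_{m-3}=k$, we get $\nu_{m+4}=0$. Then both vectors lie in $\Lambda^k(\Lambda^3\CC^6)$. This is impossible, because $\Lambda^3\SL_6$ is SMF. The claim follows.

\subsection*{Several simple factors}
Let $A$ be an irreducible module of a simple group such that $\GL_2\otimes N(A)$ is SMF. We show that $A$ is $\SL_n$, $\SO_n$ or $\Sp_4$. If $N(A)$ is connected, this follows from (I2). Otherwise, by the claim, we need only exclude two modules. The normalizer of $\Lambda^3\SL_6$ lies in $\CC^*\Sp_{20}$, which (I2) excludes. For $A=\ad\SL_3$, the module $S_{(2,1)}A=A\otimes\Lambda^2A-\Lambda^3A$ contains $A$ three times, which Lemma~\ref{lem:cl} excludes.

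Now let $V=A\otimes B$ have two simple factors. By Proposition~\ref{prop:tensor}(a), $\GL_2\otimes N(A)$ is SMF. This also holds when the factors are exchanged: if $\dim A\ge4$, add a full column to any self-conjugate $\lambda$; if $\dim A\le3$, then $A$ is $\SL_2$, $\SL_3$ or $\SO_3$. So $A$ and $B$ are among $\SL_n$, $\SO_n$, $\Sp_4$.

By \eqref{eq:42}, the partner of an orthogonal factor has dimension at most $3$. The only module left that is not in Theorem~\ref{thm:irr} is $\Sp_4\otimes\Sp_4$. Here $S_{(3,2)}\CC^4=40+16+4$ and $S_{(2,2,1)}\CC^4=16+4$. Hence $(16,4)$ occurs twice in $\Lambda^5V$. Its stabilizer in $N/H$ is trivial, so $N$ is not SMF.

With three or more simple factors, Proposition~\ref{prop:tensor}(b) leaves $\SL_2\otimes\SO_4$, $\SL_3\otimes\SO_4$ and $\SO_3\otimes\SO_4$. The normalizer of the last lies in $\OG_3\otimes\GL_4$, which \eqref{eq:42} excludes. This completes the proof of Theorem~\ref{thm:irr}.

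\section{Exhaustion of saturated SMF modules}\label{app:B}

Let $V$ be indecomposable and virtually SMF, and put $d_i=\dim V_i$. Every block occurs in Theorem~\ref{thm:irr}.

\subsection*{Two linked blocks}
Let $V_1,V_2$ be linked. We show that $V_1\oplus V_2$ is in (R1)--(R4), (N1), (N2) or (N4). Let $R\subseteq N(V_1\oplus V_2)$ be the subgroup preserving both blocks. Let $\kk$ be the sum of the simple ideals that act nontrivially on both; it is $R$-stable.

By Lemma~\ref{lem:deg}(b), $\Lambda^rV_1\otimes\Lambda^sV_2$ is MF for $R$ whenever $r,s>0$ and $r\ne s$. This holds also for $r=s$ if the blocks are not exchanged. Taking $s=1$ shows that $R$ is SMF on $V_1$. If $V_2\simeq V_1^{(*)}$ under $[H,H]$, the two $R$ modules differ by a character. Lemma~\ref{lem:obs}(b) in degree $(r,d_1-r)$ then gives:
\begin{equation}\label{eq:irr}
\text{if }V_2\simeq V_1^{(*)},\text{ then }\Lambda^rV_1\text{ is irreducible under }R\text{ for all }r\ne d_1/2.
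\end{equation}

\emph{Step 1. The block $V_1$ is not $\ad\SL_3$, $\SO_3\otimes\SO_3$, $\SL_n\otimes\Sp_4$ $(n\ge2)$ or $\SL_3\otimes\SO_n$. If it is $\SL_2\otimes\SO_n$, then $\kk$ belongs to the factor $\SL_2$, or to one of the three such factors when $n=4$.}

In each row below, $X\oplus X'$ is an $R$ submodule of $\Lambda^rV_1$ and $X'\subseteq X\otimes\kk$. So Lemma~\ref{lem:obs}(a) gives a contradiction in degree $(r,1)$.
\[ \begin{array}{l|c|c|l|l}
V_1&\kk\text{ contains}&r&X&X'\\ \hline
\ad\SL_3&\mathfrak{sl}_3&2&8&10+10^*\\
\SO_3\otimes\SO_3&\mathfrak{so}_3\oplus\mathfrak{so}_3&3&(3,3)&(5,3)+(3,5)\\
\SL(B)\otimes\SO_n&\mathfrak{so}_n&3&S_{(2,1)}B\otimes\CC^n&S_{(2,1)}B\otimes Z\\
\SL(B)\otimes\Sp_4&\mathfrak{sp}_4&3&S_{(2,1)}B\otimes\CC^4&S_{(2,1)}B\otimes Z\\
\SL(B)\otimes\Sp_4&\mathfrak{sl}(B)&3&S^3B\otimes\CC^4&S_{(2,1)}B\otimes\CC^4\\
\SL_3\otimes\SO_n&\mathfrak{sl}_3&3&\Lambda^3\CC^3\otimes\CC^n&S_{(2,1)}\CC^3\otimes\CC^n
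\end{array} \]
In the first two rows $R$ induces all of $N(V_1)$, because it is SMF on $V_1$. Then $X'$ is induced from the identity component, and the inclusion follows by Frobenius reciprocity. In the other rows it follows from \eqref{eq:21} and Pieri's rule, and holds for the full orthogonal or symplectic group.

The factor $\SO_4$ needs a comment. On $\SL_3\otimes\SO_4$ the group $R$ induces $\OG_4$, so $\kk$ contains both or neither of the ideals of $\mathfrak{so}_4$. On $\SL_2\otimes\SO_4$, if $\kk$ has two simple ideals, we regard their sum as $\mathfrak{so}_4$ and use the third row. If it has three, then $V_2\simeq V_1$, and the symplectic form violates \eqref{eq:irr} for $r=2$.

\emph{Step 2. Suppose that $\kk$ is not simple.} By Step 1, both blocks are of type $\SL_n\otimes\SL_m$. Lemma~\ref{lem:obs}(c) in degree $(2,1)$ shows that $R$ must exchange the two simple ideals. Then $n=m$ and $V_2\simeq V_1^{(*)}$. For $n\ge3$, the summand $\lambda=(2,1)$ of \eqref{eq:gl} violates \eqref{eq:irr}. For $n=2$ we obtain (N1).

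\emph{Step 3. Suppose that only one simple factor acts on $V_1\oplus V_2$.} If $N(V_1\oplus V_2)$ is connected, it is SMF, since degree $0$ and top degree differ by a character. Then Theorem~\ref{thm:HP} applies. Otherwise a diagram automorphism, possibly trivial, exchanges the highest weights, or a nontrivial one fixes both. By (I1), either $V_2\simeq V_1^{(*)}$, or the blocks are the two half-spin modules of $D_4$ (up to triality) or of $D_6$.

For $D_4$, degree $(2,3)$ is the adjoint module tensored with a module of dimension $56$. The latter has two nonzero Dynkin labels, so it occurs twice. For $D_6$ we have $\Lambda^2\Delta_{12}^+=\CC\oplus\Lambda^4\CC^{12}$ and $\Lambda^4\CC^{12}\subset\End\Delta_{12}^-$. So Lemma~\ref{lem:obs}(a) applies in degree $(2,1)$.

Let $V_2\simeq V_1^{(*)}$. Condition \eqref{eq:irr} fails for the following modules.
\begin{itemize}
\item With $r=2$: the symplectic modules of dimension at least $6$ (because of the form), the orthogonal modules other than $\SO_n$ (because of the Lie algebra), and $S^3\SL_3$.
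\item With $r=3$: $S^2\SL_n$ for $n\ge4$, and $\Lambda^2\SL_n$ for $n\ge5$.
\item With $r=4$ and $r=5$ respectively: $\Delta_{10}^+$ and $E_6$. Their weight posets have two upper ideals of size $r$, which give two highest weight vectors.
\end{itemize}
The modules $\SL_n$ and $\SO_n$ lead to (R1), (R3) and (N1). For $\Sp_4$ and $S^3\SL_2$, the module $V_1$ occurs twice in degree $(2,1)$. For $S^2\SL_3$, degree $(2,4)$ is a product of two modules with regular highest weights $\lambda,\mu$. It contains the highest weight $\lambda+\mu-\alpha_1-\alpha_2$ twice.

\emph{Step 4. Suppose that $\kk$ is simple and that a further simple factor acts on $V_1$.} By Step 1, $\kk=\mathfrak{sl}_n$ and $V_1=\CC^n\otimes B$, where $B=\SL_m$, or $n=2$ and $B=\SO_m$.

If $n=2$, then $V_2$ is an arm or $S^j\CC^2$ with $j\ge3$. Arms lead to (R4) or (N2). For $j\ge3$, the module $\Lambda^2S^j\CC^2$ contains $S^{2j-2}\CC^2\oplus S^{2j-6}\CC^2$. Therefore
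\begin{equation}\label{eq:Sj}
S^2\CC^2\otimes\Lambda^2S^j\CC^2\ \text{ contains }S^{2j-4}\CC^2\text{ twice.}
\end{equation}
As $\Lambda^2V_1\supseteq S^2\CC^2\otimes\Lambda^2B$ and the blocks are not exchanged, degree $(2,2)$ gives a contradiction.

If $n\ge3$, then $R$ is connected. Unless the blocks are exchanged, Theorem~\ref{thm:HP} applies. If they are, then $V_2=\CC^{n(*)}\otimes\CC^m$. Degree $(3,nm-3)$ involves $S_{(2,1)}\CC^n\otimes S_{(2,1)}\CC^{n(*)}$, which contains $S_{(3,2,1)}\CC^n$ or $\mathfrak{sl}_n$ twice. Hence $nm-3=3$, that is, $n=3$ and $m=2$. Without the dual this is (N4).

With the dual, the exchange acts on $\mathfrak{sl}_3\otimes\mathfrak{sl}_3$ by the flip composed with $x\mapsto-x^t$. The multiplicity space of $\mathfrak{sl}_3$ is spanned by the commutator and the traceless anticommutator. On these two maps the flip has signs $-,+$, and the automorphism has signs $+,-$. So the exchange is scalar on this space, a contradiction.

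\subsection*{Three or more blocks}
Let $l\ge3$. We use Lemma~\ref{lem:deg}(b) throughout.

\emph{Step 5. If a simple factor $K$ acts on at least three blocks, then either $K=\SL_2$ and all but at most one of them are $\CC^2$, or $K=\SL_3$ and they are isomorphic of dimension $3$.}

Take three such blocks. Unless two have dimension $2$ or all have dimension $3$, we can choose degrees $0<r_i<d_i$ that differ on blocks of equal dimension. The stabilizer then preserves each block, and Lemma~\ref{lem:obs}(d) gives a contradiction. The same argument applies to $\CC^3,\CC^3,\CC^{3*}$ in degree $(1,2,1)$, since the normalizer fixes the third block. For three copies of $\SO_3$, degree $(1,1,2)$ contains $S^2\CC^3\otimes\CC^3$. The transposition is trivial on it, and $\CC^3$ occurs twice. This proves the assertion.

It follows that two blocks share at most one simple factor. Indeed, otherwise they both have dimension $4$ by Step 2, and a third block linked to them contradicts Step 5.

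\emph{Step 6. Suppose that a block $V_2$ shares different simple factors $K,K'$ with blocks $V_1,V_3$.} Then $d_2\ge4$. Consider degree $(1,2,d_3-1)$. Unless $d_1=d_3=2$, its stabilizer preserves the three blocks and hence normalizes $K$ and $K'$. This contradicts Lemma~\ref{lem:obs}(c) with $Y=V_1\otimes V_3^*$. So every block linked to $V_2$ is $\CC^2$, and these are all the other blocks. By the list of linked pairs, $V_2$ is $(\CC^2)^{\otimes2}$ or $(\CC^2)^{\otimes3}$.

In the second case the stabilizer of degree $(1,3,2)$ is connected. Since $\Lambda^3V_2$ contains $(S^3\CC^2\oplus\CC^2)\otimes\CC^2\otimes\CC^2$, with $K$ acting on the first factor, tensoring with $V_1$ creates a multiplicity. In the first case, suppose there is a fourth block $V_4$. The stabilizer of degree $(1,2,1,2)$ fixes $V_4$, so it normalizes $K$ and $K'$, and Lemma~\ref{lem:obs}(c) applies again. Hence $V$ is (N5).

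\emph{Step 7. Otherwise one simple factor acts on all blocks.} By Step 5, $V=(\CC^3)^{\oplus l}$ or $V=(\CC^2)^{\oplus(l-1)}\oplus Y$. In the first case, for $l\ge6$, degree $(1,1,1,2,2,2)$ contains $[2,1]\otimes[2,1]\otimes8\otimes8$, which is not MF. So $V$ is (N3). In the second case $Y$ is an arm or $S^j\CC^2$ with $j=3,4$. The latter is excluded by \eqref{eq:Sj} in degree $(1,1,2)$, since the transposition is trivial on $S^2\CC^2$. So $V$ is (N6). This completes the proof of Theorem~\ref{thm:red}.

\section{Exhaustion of primitive SMF modules}\label{app:C}

Let $G\supseteq\CC^*$ be primitive and SMF, with $\dim V\ge29$. By Theorem~\ref{thm:irr} we may assume that $G^\circ$ is reducible. We must reach case (b) of Theorem~\ref{thm:prim}.

\subsection*{Reduction to one finite factor}
We use the standard structure theory of primitive groups; compare \cite{As} and \cite[\S4.6]{KL}. Normal subgroups of $G$ act isotypically, and the abelian ones are scalar. Hence $G^\circ=\CC^*K$ with $K$ semisimple, and $C=Z_G(K)\cap\SL(V)$ is finite.

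Let $E_1,\dots,E_s$ be the simple factors of $K$, the components of $C$, and the nonabelian groups $O_p(C)$. We have $s\ge1$, since the generalized Fitting subgroup of $C$ contains its centralizer. The $E_i$ commute and are permuted by $G$. So $G$ permutes a decomposition $V=A_1\otimes\dots\otimes A_s\otimes M$, where $A_i$ is irreducible under $E_i$ and $M$ is the multiplicity space. By Proposition~\ref{prop:tensor}(b), at most two factors have dimension greater than $1$.

If some $E_i$ is finite, put $A=A_i$. Otherwise $s=1$ and $\dim M>1$, and $G$ induces a finite primitive projective group on $M$. Put $A=M$ and repeat the construction for this group. By Proposition~\ref{prop:tensor}(b) it yields only one nontrivial factor.

In both cases $V=A\otimes B$, with $a=\dim A\ge2$, $b=\dim B\ge1$ and $ab\ge29$. The stabilizer of $A$ induces a finite projective group $\bar F$ on it. Its preimage $F\subset\GL(A)$ normalizes an irreducible finite group $E$, and one of the following holds.
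\begin{itemize}
\item[(Q)] $E$ is quasisimple, and $\bar F$ is almost simple with socle $S=E/Z(E)$.
\item[(E)] $E$ is a $p$-group whose characteristic abelian subgroups are central. By P.~Hall's theorem it is a central product of an extraspecial and a cyclic group. Then $a=p^m$ and $\bar F\subseteq p^{2m}.\Sp_{2m}(p)$.
\end{itemize}
By Proposition~\ref{prop:tensor}(a), or directly if $b=1$,
\begin{equation}\label{eq:F}
S_\lambda A\text{ is MF for }F\text{ whenever }\lambda_1\le b,\text{ provided that }\lambda\ne\lambda^t\text{ if }a=b.
\end{equation}

If $a=2$, then $b\ge15$, and $\bar F$ lies in $\Sym_4$ or $\Alt_5$. But $S^{15}\CC^2$ is not MF, by Lemma~\ref{lem:cl} in the first case and by Example~\ref{ex:28} in the second.

For $a\ge3$ we use the partition $\lambda$ in Table~\ref{tab}. It satisfies the conditions of \eqref{eq:F}, because $b\ge\lceil29/a\rceil$. The number $D$ is a lower bound for $\dim S_\lambda A$. In the bounded ranges it comes from Weyl's formula at the smallest $a$.

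\begin{table}[ht]
\[ \begin{array}{c|c|c|c|c|l}
a&\lambda&D&Q&Q^{0.705}\le&\text{exceptions}\\ \hline
3&(10,4)&210&1440&170&\\
4&(8,5,2)&2464&51840&2200&\\
5&(6,4,2,1)&8400&51840&2200&\\
6,7&(5,4,3,1)&44100&1.5\cdot10^6&2.3\cdot10^4&\mathrm{PSU}_4(3)\\
8,9&(4^3,3,2)&831600&10^7&8.7\cdot10^4&\mathrm P\Omega_8^+(2)\\
10,11&(3^4,2,1)&2286900&10^8&4.4\cdot10^5&\\
12\text{--}14&(3^5,2,1)&8.6\cdot10^7&10^{10}&1.2\cdot10^7&\mathrm{Suz}\\
15\text{--}20&(2^7,1)&1.6\cdot10^7&10^{10}&1.2\cdot10^7&\\
21\text{--}28&(2^{10},1^2)&4.3\cdot10^{10}&10^{14}&7.5\cdot10^9&\mathrm{Co}_1\\
29\text{--}39&(1^{\lfloor a/2\rfloor})&7.7\cdot10^7&10^{11}&5.7\cdot10^7&\\
40\text{--}79&(1^{\lfloor a/2\rfloor})&1.3\cdot10^{11}&10^{15}&3.8\cdot10^{10}&\mathrm{PSp}_8(3),\,F_4(2)\\
\ge80&(1^{\lfloor a/2\rfloor})&2^a/(a+1)&2^a&2^{0.705a}&
\end{array} \]
\caption{Test partitions and order bounds}\label{tab}
\end{table}

We use three bounds on class numbers \cite[Theorem 1.1, Lemma 2.1, Proposition 5.3]{FG}: $k(\Sp_{2m}(p))\le27.2\,p^m$; $k(\Gamma)\le|\Gamma:S|\,k(S)$ for a subgroup $S$; and $k(\Gamma)\le|\Gamma|^{0.41}$ for almost simple $\Gamma$.

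\subsection*{Standard modules of alternating groups}
Let $E=\Alt_{a+1}$ act on its standard module, with $a\ge4$. Then $F\subseteq\CC^*\Sym_{a+1}$. If $b=1$ we are in case (b) of Theorem~\ref{thm:prim}.

Let $b\ge2$. Under $P=\Sym_{a-1}\times\Sym_2$ we have $A=A'\oplus W$, with $A'$ standard and $W=\CC\oplus\sgn$. The module $S_{(2,2)}A$ contains
\[ S_{(2,2)}A'\oplus(S^2A'\otimes S^2W)\oplus S_{(2,2)}W. \]
These summands have at least $1$, $2$ and $1$ independent $P$-invariants. The permutation module on the cosets of $P$ is $[a+1]\oplus[a,1]\oplus[a-1,2]$. So an MF module of $\Sym_{a+1}$ has at most three independent $P$-invariants. Hence $S_{(2,2)}A$ is not MF. This contradicts \eqref{eq:F}, after adding a full column if $a=b$.

\subsection*{The other quasisimple groups}
In the rest of case (Q) we have $|\Aut S|\le Q$, with $Q$ and the exceptions as in Table~\ref{tab}. For $a\le250$ this is read off from the list, due to Hiss and Malle \cite{HM}, of all irreducible representations of quasisimple groups of degree at most $250$.

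For $a>250$, suppose $|\Aut S|>2^a$. This excludes the sporadic groups and the small exceptions to the Landazuri--Seitz bounds (\cite{LS}, \cite[Table 5.3.A]{KL}). For exceptional groups of Lie type, those bounds give $|\Aut S|\le a^{10}<2^a$. For classical groups of absolute rank $r$ over $\mathbb F_q$ they give $q^r\le3a$, while $|\Aut S|\le3q^{2r^2+r+1}$. With $L=\log_2(3a)$ we get $\log_2|\Aut S|\le2L^2+2L+2<a$. For $S=\Alt_n$ we have $n>50$. Then every nontrivial nonstandard projective degree is at least $n(n-3)/4>\log_2n!$, by \cite{Ra} and \cite{Sc}. So the bound $|\Aut S|\le 2^a$ holds for all $a>250$.

Apart from the six exceptions, Lemma~\ref{lem:cl} now gives $\dim S_\lambda A\le Q^{0.705}<D$, a contradiction. For the exceptions it gives $\dim S_\lambda A\le e\sqrt{k(S)|S|}$, where $e=|\bar F:S|$. The data below are from \cite{At}, except that for $\mathrm{PSp}_8(3)$ we use the class number bound above. For $\mathrm{PSU}_4(3)$, a character of degree $6$ has a stabilizer of order $2$ in the outer automorphism group.
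\[ \begin{array}{c|cccccc}
S&\mathrm{PSU}_4(3)&\mathrm P\Omega_8^+(2)&\mathrm{Suz}&\mathrm{Co}_1&\mathrm{PSp}_8(3)&F_4(2)\\ \hline
k(S)&20&53&43&101&\le2203&95\\
e\le&2&6&2&1&2&2\\
\text{bound}&1.7\cdot10^4&5.8\cdot10^5&8.8\cdot10^6&2.1\cdot10^{10}&2.5\cdot10^{10}&1.2\cdot10^9
\end{array} \]
Each bound is smaller than the corresponding $D$.

\subsection*{Extraspecial normalizers}
In case (E) we may enlarge $\bar F$ to $p^{2m}.\Sp_{2m}(p)$. Suppose first that $p$ is odd or $a\le16$. Then $|\lambda|$ in Table~\ref{tab} is prime to $p$. So $S_\lambda A$ is a multiple of one irreducible $E$ module of dimension $a$. Lemma~\ref{lem:cl} gives
\[ \dim S_\lambda A\le a\sqrt{k(\Sp_{2m}(p))\,|\Sp_{2m}(p)|}<6a^{m+2}. \]
The right side is less than $D$ unless $a=16$. In that case $k(\Sp_8(2))=81$ and $|\Sp_8(2)|<4.8\cdot10^{10}$ \cite{At}. So the middle term is less than $3.2\cdot10^7$, whereas $\dim S_{(2^7,1)}\CC^{16}=55\,621\,280$.

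The remaining case is settled by an explicit multiplicity.

\begin{lemma}
In case {\rm(E)} with $a=2^m\ge32$, the module $\Lambda^{10}A$ is not MF.
\end{lemma}

\begin{proof}
Up to scalars, $E$ is the real group generated by the matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ in each position of $A=(\CC^2)^{\otimes m}$. We have $F=\CC^*F_1$, where $F_1$ is generated by the real orthogonal normalizer of $E$ and by $\operatorname{diag}(1,i)\otimes1$; see \cite{NRS}.

Identify $\Lambda^2A$ with the skew matrices, on which $g$ acts by $P\mapsto gPg^t$. The skew elements $P_j$ of $E$, taken up to sign, give a basis $(\omega_j)$ of $\Lambda^2A$. The generators of $F_1$ permute this basis up to fourth roots of unity. Therefore $\Omega=\sum_j\omega_j^4$ is invariant under $F_1$. Moreover, the linear maps $\varphi,\psi:\Lambda^2A\to\Lambda^{10}A$ defined by
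\[ \varphi(\omega_j)=\omega_j^5,\qquad\psi(\omega_j)=\omega_j\wedge\Omega \]
are $F_1$-equivariant.

The $\omega_j^4$ are linearly independent. To see this, use the Pfaffian identity
\[ \sum_k\Bigl\langle\frac{\omega_h^k}{k!},\frac{\omega_j^k}{k!}\Bigr\rangle z^k=\det(1+zP_h^tP_j)^{1/2}. \]
For $h=j$ the right side is $(1+z)^{a/2}$. For $h\ne j$ the matrix $P_h^tP_j$ is traceless with square $\pm1$, so the right side is $(1\mp z^2)^{a/4}$. Thus the Gram matrix of the $\omega_j^4/4!$ has diagonal entries $\binom{a/2}4$ and off-diagonal entries $\binom{a/4}2$. It is positive definite, since $\binom{a/2}4>\binom{a/4}2>0$.

Suppose that $\Lambda^{10}A$ is MF. The $\omega_j$ afford distinct characters of $E$, so an irreducible $F_1$ submodule of $\Lambda^2A$ contains some $\omega_j$. On this submodule $\varphi$ and $\psi$ must be linearly dependent. Hence $\omega_j\wedge(\alpha\omega_j^4+\beta\Omega)=0$ for some $(\alpha,\beta)\ne(0,0)$. As $\omega_j$ is nondegenerate and $8<a/2$, multiplication by $\omega_j$ is injective on $\Lambda^8A$. So $\alpha\omega_j^4+\beta\Omega=0$, contradicting the linear independence.
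\end{proof}

This completes the proof of Theorem~\ref{thm:prim}.

\end{document}
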